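\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\KG{\operatorname{KG}}
\def\SG{\operatorname{SG}}
\def\F{\mathcal{F}}
\def\Cx{\mathcal{C}}

\title{A Schrijver-Type Theorem for Generalized Kneser Graphs and Balanced Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generalized Kneser graph $\KG(2n,n,2)$ already needs six colors on the sets with at most five cuts, and that $\KG(2n,n,3)$ needs ten colors on the sets with at most nine cuts. The number of cuts and the order of magnitude of these subgraphs are both optimal. Consequently, for two groups of agents with arbitrary monotone valuations, a balanced EF1 allocation for five agents and a balanced EF2 allocation for nine agents can be found in polynomial time. This answers a question of Alipour and Jafari.
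\end{abstract}

\maketitle

\section{Introduction and Main Results}
\subsection{Background and Motivation}
We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{Z}{\ell}$ for the family of $\ell$-subsets of a finite set $Z$. The complement of a set $A$ in the ground set is denoted by $\bar A$. For $n\geq r$, the \emph{generalized Kneser graph} $\KG(2n,n,r)$ has vertex set $\binom{[2n]}{n}$, and two vertices are adjacent if they have fewer than $r$ common elements. Any two vertices satisfy $|A\cap B|=|\bar A\cap\bar B|$, so complementation is an automorphism.

In 1978, Lov\'asz~\cite{Lovasz} determined the chromatic number of the usual Kneser graphs, and B\'ar\'any~\cite{Barany} gave a short proof by means of Gale's lemma. Schrijver~\cite{Schrijver} then showed that the stable sets induce a subgraph with the same chromatic number. If that number is fixed, his subgraph has polynomial size in the size of the ground set. Hence a monochromatic edge in a coloring with too few colors can be found by inspecting polynomially many vertices.

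For $\KG(2n,n,r)$, a theorem of Daneshpajouh~\cite{Daneshpajouh} gives the lower bound $2r$. Jafari and Alipour~\cite{JA} conjectured in 2017 that the correct value for $r=2$ is six, and they have recently proved this.

\begin{alphtheorem}{\rm\cite{AJ}}\label{thm:AJ}
We have $\chi(\KG(2n,n,2))=6$ for $n\geq 2$, and $\chi(\KG(2n,n,3))\geq 10$ for $n\geq 4$.
\end{alphtheorem}

They also showed that, for $n\geq 2r-1$, the index of the box complex certifies only five and nine colors, respectively. The index does not increase when we pass to a subgraph. Thus the method of B\'ar\'any and Schrijver cannot by itself produce a small subgraph that witnesses Theorem~\ref{thm:AJ}.

Such a subgraph is of interest in fair division. Suppose that a set $[m]$ of indivisible goods is to be divided between two prescribed nonempty groups of agents. Each agent has a valuation $v:2^{[m]}\longrightarrow\mathbb{R}$, which is called \emph{monotone} if $v(X)\leq v(Y)$ whenever $X\subseteq Y$. An \emph{allocation} gives a set to the first group and its complement to the second one. It is \emph{balanced} if the two sizes differ by at most one. An agent whose group receives $A$ \emph{accepts} the allocation up to $c$ goods if
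$$v(A)\geq v(\bar A\setminus T)\quad\mbox{for some } T\subseteq \bar A \mbox{ with } |T|\leq c,$$
and otherwise she \emph{rejects} it. An allocation accepted by every agent is \emph{envy-free up to $c$ goods}, or EF$c$.

Kyropoulou, Suksompong, and Voudouris~\cite{KSV} related the existence of balanced EF$c$ allocations to the chromatic number of $\KG(2n,n,c+1)$. Through this relation, Theorem~\ref{thm:AJ} guarantees a balanced EF1 allocation for five agents with monotone valuations and a balanced EF2 allocation for nine. For six agents, balanced EF1 can fail. Alipour and Jafari~\cite{AJ} asked whether these five-agent and nine-agent allocations can be found in polynomial time, and whether the two search problems belong to the class PPA or are hard for it. An efficient algorithm was known for EF1 with at most four agents whose valuations are additive~\cite{GY}.

\subsection{Main Results}
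A \emph{cut} of a set $A\subseteq[m]$ is an index $j\in[m-1]$ such that exactly one of $j$ and $j+1$ lies in $A$. A set and its complement have the same cuts, so we may also speak of the cuts of an allocation. Let $\SG_t(n,r)$ be the subgraph of $\KG(2n,n,r)$ induced by the sets with at most $t$ cuts. A vertex is determined by whether it contains $1$ and by the lengths of the maximal intervals in it and in its complement. Therefore, for $n\geq 2$,
\begin{equation}\label{eq:size}
|V(\SG_t(n,r))|=2\sum_{j=1}^{t}\binom{n-1}{\lfloor j/2\rfloor}\binom{n-1}{\lfloor (j-1)/2\rfloor}\leq 4n^{t-1}.
\end{equation}

By a \emph{polyhedral sphere} of dimension $t-1$, we mean the boundary of a $t$-dimensional convex polytope symmetric about the origin, together with a polyhedral subdivision invariant under $x\mapsto -x$. The following lemma takes the place of Gale's lemma. It is a balanced version of the sphere of signed intervals known from the Hobby--Rice theorem and from necklace splitting~\cite{AW,HR}.

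\begin{lemma}\label{lem:sphere}
For positive integers $n$ and $t$, there are a polyhedral sphere $S$ of dimension $t-1$ and a continuous map $p=(p_1,\ldots,p_{2n}):S\longrightarrow[0,1]^{2n}$ with the following properties.
\begin{itemize}
\item[{\rm a)}] For each $x\in S$, we have $\sum_a p_a(x)=n$ and $p_a(-x)=1-p_a(x)$ for all $a$.
\item[{\rm b)}] For each $x\in S$, the set $Z(x)=\{a:\ 0<p_a(x)<1\}$ has at most $t$ elements.
\item[{\rm c)}] For each $x\in S$, the family
$$\F(x)=\left\{A\in\binom{[2n]}{n}:\ \{a:\ p_a(x)=1\}\subseteq A\subseteq\{a:\ p_a(x)>0\}\right\}$$
is nonempty, and each of its members has at most $t$ cuts.
\item[{\rm d)}] The map $p$ is affine on each cell. Moreover, some closed hemisphere of $S$ and its boundary are subcomplexes.
\end{itemize}
\end{lemma}

Our first main result says that the bounds of Theorem~\ref{thm:AJ} are already forced by the sets with few cuts.

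\begin{theorem}\label{thm:main}
Let $r\in\{2,3\}$, $1\leq t\leq 4r-3$, and $n\geq r$. Then
$$\chi(\SG_t(n,r))\geq t+1,$$
with equality whenever $n>(t+1)r$.
\end{theorem}

In terms of allocations, one cut per agent is enough, in whatever order the goods are placed in a row.

\begin{theorem}\label{thm:fair}
Let $c\in\{1,2\}$, and let $q\leq 4c+1$ agents with monotone valuations on $[m]$ be split into two groups. Then there is a balanced EF$c$ allocation with at most $q$ cuts.
\end{theorem}

In the search problem of~\cite{AJ}, the valuations are given by circuits with rational values. One has to output either a balanced EF$c$ allocation or a \emph{violation of monotonicity}, that is, an agent and two sets $X\subseteq Y$ with $v(X)>v(Y)$. The next corollary answers the question of Alipour and Jafari.

\begin{corollary}\label{cor:poly}
For $c\in\{1,2\}$ and $q\leq 4c+1$, this search problem can be solved in deterministic polynomial time, using $O(m^{q+c-1})$ evaluations of the valuations. In particular, the five-agent EF1 problem and the nine-agent EF2 problem are in {\rm FP}. Hence they are in {\rm PPA}, and they are not {\rm PPA}-hard unless ${\rm PPA}={\rm FP}$.
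\end{corollary}

The algorithm tests a list of $O(m^{q-1})$ allocations that does not depend on the valuations. Neither the number of cuts nor this exponent can be reduced.

\begin{theorem}\label{thm:optimal}
For $c\geq 1$ and $q\geq 2$, there is a constant $\gamma>0$ such that the following assertions hold for all $n>q(c+1)$.
\begin{itemize}
\item[{\rm a)}] There are $q$ agents with additive valuations on $[2n]$, in groups of sizes $\lceil q/2\rceil$ and $\lfloor q/2\rfloor$, for whom every balanced EF$c$ allocation has at least $q$ cuts.
\item[{\rm b)}] Every subgraph of $\KG(2n,n,c+1)$ with chromatic number greater than $q$ has at least $\gamma n^{q-1}$ vertices.
\item[{\rm c)}] Fix any split of $q$ agents into two groups. If a list of balanced allocations of $[2n]$ contains an EF$c$ allocation for every choice of monotone valuations, then it has at least $\gamma n^{q-1}$ members.
\end{itemize}
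\end{theorem}

Thus a smallest $6$-chromatic subgraph of $\KG(2n,n,2)$ has $\Theta(n^4)$ vertices, and a smallest $10$-chromatic subgraph of $\KG(2n,n,3)$ has $\Theta(n^8)$ vertices.\\

\noindent{\bf Remark.}
For $r=2$, our proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:AJ} or any other result of~\cite{AJ}. For $r=3$, it uses two results of that paper, which are quoted as Theorem~\ref{thm:rook} below. The EF1 algorithm covers every number of agents for which balanced EF1 is guaranteed. For EF2 we cover the range in which existence is known. We do not determine $\chi(\KG(2n,n,3))$, which lies between $10$ and $14$ for $n\geq4$~\cite{AJ,BCK}.\\

Section~\ref{sec:prelim} collects the topological notions and the known theorems that we use. In Section~\ref{sec:proofs}, we prove Lemma~\ref{lem:sphere} and Theorem~\ref{thm:main}, derive the consequences for fair division, and show that they are optimal.

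\section{Topological Preliminaries}\label{sec:prelim}
General references for this section are~\cite{Bjorner,Matousek}. Radial projection identifies a polyhedral sphere of dimension $d$ with the unit sphere $S^d$, and it commutes with $x\mapsto -x$. A map $f$ is \emph{odd} if $f(-x)=-f(x)$. The Borsuk--Ulam theorem states that every continuous odd map from $S^d$ to $\mathbb{R}^d$ has a zero. We also need Borsuk's theorem that every continuous odd map from $S^d$ to itself has odd degree.

Homology is taken with coefficients in $\mathbb{F}_2$, and we do not distinguish between a complex and its geometric realization. A nonempty space is \emph{$k$-connected} if, for $0\leq j\leq k$, every continuous map from $S^j$ into it extends over the ball. A retract of a $k$-connected space is $k$-connected. Quillen's fiber theorem (see~\cite{Bjorner}) states that an order-preserving map $f:P\longrightarrow Q$ of finite posets induces a homotopy equivalence of their order complexes if $f^{-1}(Q_{\geq y})$ is contractible for every $y\in Q$.\\

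\noindent{\bf Ball Complex.}
The \emph{Johnson distance} on $\binom{Z}{\ell}$ is $d(A,B)=|A\setminus B|$. It is the least number of exchanges of one element for another that turn $A$ into $B$, and complementation preserves it. In what follows, a \emph{ball} is a family
$$\left\{A\in\binom{Z}{\ell}:\ d(A,B)\leq 2\right\}\quad\mbox{with center } B\in\binom{Z}{\ell}.$$
The \emph{ball complex} $\Cx(Z,\ell)$ has vertex set $\binom{Z}{\ell}$, and its faces are the subfamilies of balls. For $n\geq3$, the complex $\Cx([2n],n)$ is the neighborhood complex of $\KG(2n,n,3)$. Call a map $\varphi:\binom{Z}{\ell}\longrightarrow[9]$ \emph{admissible} if every ball misses at least one color. Such a map is a simplicial map from $\Cx(Z,\ell)$ to the boundary $\partial\Delta^8$ of the simplex on $[9]$.

Let $D$ be the set of cells of a $3\times 3$ array. For $i\in D$, let $R_i$ consist of the four other cells in the row or the column of $i$. For $n\geq 5$, identify $D$ in any way with a subset of $[2n]$, and choose an $(n-4)$-set $I\subseteq[2n]\setminus D$. The nine sets $I\cup R_i$ form a \emph{rook configuration}, and so do their nine complements. The sum of all eight-element subfamilies of a rook configuration is a $7$-cycle of $\Cx([2n],n)$, called a \emph{rook cycle}.

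\begin{alphtheorem}{\rm\cite[Section~4]{AJ}}\label{thm:rook}
\begin{itemize}
\item[{\rm a)}] For $n\geq 5$, the complex $\Cx([2n],n)$ is $6$-connected, and $H_7(\Cx([2n],n))$ is spanned by the rook cycles.
\item[{\rm b)}] If $\varphi:\binom{D}{4}\longrightarrow[9]$ is admissible, then the nine colors $\varphi(R_i)$ are not all distinct.
\end{itemize}
\end{alphtheorem}

For Theorem~\ref{thm:optimal}, we use a result of Kierstead, Szemer\'edi, and Trotter.

\begin{alphtheorem}{\rm\cite{KST}}\label{thm:KST}
For each $k\geq 2$, there is a constant $C_k$ such that every graph with $N$ vertices and no odd cycle of length less than $C_kN^{1/k}$ has chromatic number at most $k+1$.
\end{alphtheorem}

\section{Proofs of the Main Results}\label{sec:proofs}

\noindent{\bf Proof of Lemma~\ref{lem:sphere}.}
Set
$$S=\left\{x=(x_0,\ldots,x_t)\in\mathbb{R}^{t+1}:\ \sum_j x_j=0,\ \ \sum_j|x_j|=2n\right\}.$$
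This is the boundary of a $t$-dimensional central section of a cross-polytope. For $x\in S$, put $b_j=|x_0|+\cdots+|x_{j-1}|$, so that $0=b_0\leq b_1\leq\cdots\leq b_{t+1}=2n$. Give the points of the interval $(b_j,b_{j+1})$ the sign of $x_j$, and let $p_a(x)$ be the length of the positive part of $(a-1,a)$. Explicitly, if $\pi_a(s)$ is the point of $[a-1,a]$ nearest to $s$, then
\begin{equation}\label{eq:p}
p_a(x)=\sum_{j:\ x_j>0}\big(\pi_a(b_{j+1})-\pi_a(b_j)\big).
\end{equation}
The $j$-th difference vanishes when $x_j=0$, so $p$ is continuous. The positive intervals have total length $n$, and replacing $x$ by $-x$ reverses every sign. This proves a).

If $a\in Z(x)$, then $(a-1,a)$ contains one of $b_1,\ldots,b_t$. This proves b).

By a), at most $n$ of the numbers $p_a(x)$ are equal to $1$ and at least $n$ are positive. Hence $\F(x)\neq\varnothing$. Let $A\in\F(x)$. For each $a$, we can choose a point of $(a-1,a)$ which is positive if $a\in A$ and negative if $a\notin A$. Since there are only $t+1$ signed intervals, the signs of these points change at most $t$ times. This proves c).

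Finally, the intersection of $S$ with a closed orthant is a convex polytope or is empty, and every $b_j$ is linear on it. Subdivide these polytopes along all the level sets $b_j=a$, where $a$ is an integer. The subdivisions agree on common faces, and together they are invariant under $x\mapsto -x$. On each cell the functions $\pi_a(b_j)$ are affine, and so is $p$ by~\eqref{eq:p}. The hemisphere $\{x_t\geq 0\}$ and its boundary $\{x_t=0\}$ are subcomplexes. This proves d).
\hfill$\square$\\

Two more lemmas are needed for the case $r=3$. They transfer Theorem~\ref{thm:rook} to the small families $\F(x)$. The map in the first one is a variant of the deletion map that Stahl~\cite{Stahl} used for Kneser graphs; a deletion lemma for $\KG(2n,n,r)$ also appears in~\cite{AJ}.

\begin{lemma}\label{lem:retract}
Let $0\leq\ell\leq|Z|\leq n$. There are maps $\iota:\binom{Z}{\ell}\longrightarrow\binom{[2n]}{n}$ and $\rho:\binom{[2n]}{n}\longrightarrow\binom{Z}{\ell}$, neither of which increases distances, such that $\rho\circ\iota$ is the identity.
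\end{lemma}
\begin{proof}
First, let $U$ be a finite set of integers, $z\in U$, and $k<|U|$. Define $f:\binom{U}{k}\longrightarrow\binom{U\setminus\{z\}}{k}$ as follows. If $z\notin A$, then $f(A)=A$. Otherwise, $f(A)$ is obtained from $A$ by replacing $z$ with the least element of $U\setminus A$. To see that $f$ does not increase distances, it is enough to consider $A$ and $B$ with $d(A,B)=1$, and to find $k-1$ common elements of $f(A)$ and $f(B)$.

If $z\notin A\cap B$, then both images contain $A\cap B$. Otherwise, write $A=C\cup\{a,z\}$ and $B=C\cup\{b,z\}$, where $|C|=k-2$. If $z$ is replaced by $b$ in $A$, then both images contain $C\cup\{b\}$. If $z$ is replaced by $a$ in $B$, then both contain $C\cup\{a\}$. In the remaining case, both contain $C$ and the least element of $U\setminus(A\cup B)$.

Thus there is a retraction of $\binom{U}{k}$ onto the sets avoiding $z$ which does not increase distances. By complementation, for $k\geq 1$ there is also such a retraction onto the sets containing $z$, which we identify with $\binom{U\setminus\{z\}}{k-1}$.

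Now regard $Z$ as a subset of $[2n]$, and partition the remaining elements into $P$ and $Q$ with $|P|=n-\ell$. Put $\iota(A)=A\cup P$. Apply the first retraction for each element of $Q$ in turn, and then the second one for each element of $P$. The conditions $k<|U|$ and $k\geq 1$ hold at the respective steps, and the composition is the required map $\rho$.
\end{proof}

\begin{lemma}\label{lem:local}
For $0\leq\ell\leq|Z|$, the complex $\Cx(Z,\ell)$ is $6$-connected. Moreover, every admissible map $\varphi:\binom{Z}{\ell}\longrightarrow[9]$ induces the zero map from $H_7(\Cx(Z,\ell))$ to $H_7(\partial\Delta^8)$.
\end{lemma}
\begin{proof}
Choose $n\geq\max\{5,|Z|\}$. The maps $\iota$ and $\rho$ of Lemma~\ref{lem:retract} send balls into balls, so they are simplicial. Hence $\Cx(Z,\ell)$ is a retract of $\Cx([2n],n)$, and it is $6$-connected by Theorem~\ref{thm:rook}\,a).

Since $\rho$ sends balls into balls, $\psi=\varphi\circ\rho$ is admissible. Consider a rook configuration given by $D$ and $I$. The maps $A\mapsto I\cup A$ and $A\mapsto\overline{I\cup A}$ preserve distances on $\binom{D}{4}$, so their compositions with $\psi$ are admissible too. By Theorem~\ref{thm:rook}\,b), the map $\psi$ uses at most eight colors on the configuration. It therefore sends the rook cycle into a single simplex of $\partial\Delta^8$, where every $7$-cycle is a boundary. Since the rook cycles span $H_7(\Cx([2n],n))$, we have $\psi_*=0$ on this group. Consequently, $\varphi_*=\psi_*\iota_*=0$.
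\end{proof}

In the case $r=2$, we combine the Borsuk--Ulam theorem with random rounding. This combination was used for asymptotic bounds in~\cite{DF,HMMS}. Here we condition the rounding on being balanced and equalize the probabilities of the color classes, which leads to an exact bound.\\

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
For the lower bound, suppose that $\kappa$ is a proper coloring of $\SG_t(n,r)$ with colors in $[t]$. Take $S$ and $p$ from Lemma~\ref{lem:sphere}. All members of $\F(x)$ are colored, and their complements form $\F(-x)$. If $A$ and $B$ are vertices of $\SG_t(n,r)$ with $d(A,B)=|A\cap\bar B|<r$, then $A$ and $\bar B$ are adjacent. Hence
\begin{equation}\label{eq:far}
\kappa(A)=\kappa(\bar B)\quad\Longrightarrow\quad d(A,B)\geq r.
\end{equation}

\medskip
\noindent\emph{The case $r=2$ and $t\leq 5$.}
For $x\in S$, let $\mu_x$ be the probability measure on $\binom{[2n]}{n}$ for which $\mu_x(A)$ is proportional to
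$$\prod_{a\in A}p_a(x)\prod_{a\notin A}\big(1-p_a(x)\big).$$
This product is positive exactly when $A\in\F(x)$. Since $\F(x)\neq\varnothing$, the measure $\mu_x$ is well defined and depends continuously on $x$. Also, $\mu_{-x}(\bar A)=\mu_x(A)$.

The $t$ odd functions $\mu_x(\kappa^{-1}(i))-\mu_{-x}(\kappa^{-1}(i))$ have sum zero, and $S$ has dimension $t-1$. By the Borsuk--Ulam theorem, they have a common zero $x$. Choose a color $i$ with $\mu_x(\kappa^{-1}(i))\geq 1/t$, and put
$$\mathcal{A}=\{A\in\F(x):\ \kappa(A)=i\},\qquad \mathcal{B}=\{B\in\F(x):\ \kappa(\bar B)=i\}.$$
Then $\mu_x(\mathcal{A})=\mu_x(\mathcal{B})\geq 1/5$. By~\eqref{eq:far}, we have $d(A,B)\geq 2$ for all $A\in\mathcal{A}$ and $B\in\mathcal{B}$.

Let $Z=Z(x)$. The map $A\mapsto A\cap Z$ identifies $\F(x)$ with $\binom{Z}{\ell}$ for some $\ell$, and it preserves distances. Since a distance of at least two occurs, we have $2\leq\ell\leq|Z|-2$. As $|Z|\leq5$, one of $\ell$ and $|Z|-\ell$ is equal to $2$. Replacing $x$ by $-x$ exchanges these two numbers, so we may assume that $\ell=2$.

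For $a\in Z$, put $w_a=p_a(x)/(1-p_a(x))$. For $X\subseteq Z$, put
$$w(X)=\sum_{a\in X}w_a\qquad\mbox{and}\qquad e(X)=\sum_{\{a,b\}\in\binom{X}{2}}w_aw_b.$$
The measure of a pair $\{a,b\}$ is $w_aw_b/e(Z)$. Let $X$ be the union of the pairs in $\mathcal{A}$, and let $Y$ be the union of the pairs in $\mathcal{B}$. Then $e(X)$ and $e(Y)$ are at least $e(Z)/5$. Pairs at distance two are disjoint, so $X\cap Y=\varnothing$. Hence one of $X$ and $Y$ has two elements, and the other one has two or three. We have $w(U)^2\geq 4e(U)$ if $|U|=2$, and $w(U)^2\geq 3e(U)$ if $|U|=3$. It follows that $w(X)w(Y)\geq\sqrt{12\,e(X)e(Y)}$, and therefore
$$e(Z)\geq e(X)+e(Y)+w(X)w(Y)\geq\frac{2+2\sqrt{3}}{5}\,e(Z)>e(Z).$$
This is a contradiction.

\medskip
\noindent\emph{The case $r=3$ and $t\leq 9$.}
If an affine function from a cell to $[0,1]$ takes the value $0$ or $1$ in the relative interior, then it is constant. By Lemma~\ref{lem:sphere}\,d), the family $\F(x)$ is thus the same for all $x$ in the relative interior of a cell $\sigma$. Call it $\F(\sigma)$. For the same reason, $\F(\tau)\subseteq\F(\sigma)$ for every face $\tau$ of $\sigma$. As above, $\F(\sigma)$ is isometric to some $\binom{Z}{\ell}$, and we denote its ball complex by $\Cx(\sigma)$.

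Let $E$ be the space of pairs $(\alpha,\beta)$ of probability measures on $V(\SG_t(n,3))$ such that $d(A,B)\leq 2$ whenever $\alpha(A)>0$ and $\beta(B)>0$. Let $E(\sigma)\subseteq E$ consist of the pairs in which both measures are supported on $\F(\sigma)$.

We claim that $E(\sigma)$ is $6$-connected. It is a polyhedral complex whose cells are products of two simplices. These cells correspond to the pairs $(\mathcal{A},\mathcal{B})$ of nonempty subfamilies of $\F(\sigma)$ with $d(A,B)\leq 2$ for all $A\in\mathcal{A}$ and $B\in\mathcal{B}$. Consider the map $(\mathcal{A},\mathcal{B})\mapsto\mathcal{A}$ to the poset of nonempty faces of $\Cx(\sigma)$. Fix such a face $\mathcal{A}_0$. On the poset of pairs with $\mathcal{A}\supseteq\mathcal{A}_0$, the order-preserving map $(\mathcal{A},\mathcal{B})\mapsto(\mathcal{A}_0,\mathcal{B})$ lies below the identity, so it is homotopic to the identity. Its image has a greatest element, in which $\mathcal{B}$ consists of the centers of all balls containing $\mathcal{A}_0$. Hence this poset is contractible. By the fiber theorem, $E(\sigma)$ is homotopy equivalent to $\Cx(\sigma)$, and the claim follows from Lemma~\ref{lem:local}.

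Write $\bar\alpha$ for the image of a measure $\alpha$ under complementation. The involution $\nu(\alpha,\beta)=(\bar\beta,\bar\alpha)$ of $E$ maps $E(\sigma)$ onto $E(-\sigma)$. Let $S^{(7)}$ be the union of the cells of $S$ of dimension at most $7$. We construct a continuous map $h:S^{(7)}\longrightarrow E$ such that
$$h(-x)=\nu(h(x))\qquad\mbox{and}\qquad h(\sigma)\subseteq E(\sigma)\ \mbox{ for every cell }\sigma\subseteq S^{(7)}.$$
Proceed by increasing dimension, and choose one cell $\sigma$ from each antipodal pair. Its boundary has already been mapped into $E(\sigma)$. By the claim, this map extends over $\sigma$. The first condition then defines $h$ on $-\sigma$.

Let $W$ be the $(t-1)$-dimensional space of vectors in $\mathbb{R}^t$ with coordinate sum zero, and let $\mathbf{e}_1,\ldots,\mathbf{e}_t$ be the standard basis of $\mathbb{R}^t$. For a measure $\alpha$, put $K(\alpha)=\sum_A\alpha(A)\mathbf{e}_{\kappa(A)}$. By~\eqref{eq:far}, the vectors $K(\alpha)$ and $K(\bar\beta)$ have disjoint supports for every $(\alpha,\beta)\in E$. Thus
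$$\Psi(\alpha,\beta)=K(\alpha)-K(\bar\beta)$$
defines a continuous map $\Psi:E\longrightarrow W\setminus\{0\}$ with $\Psi\circ\nu=-\Psi$. In particular, $\Psi\circ h$ is odd and has no zero. If $t\leq 8$, then $S^{(7)}=S$, and this contradicts the Borsuk--Ulam theorem.

Now let $t=9$, and let $\sigma$ be an $8$-dimensional cell. By~\eqref{eq:far}, the ball with center $B\in\F(\sigma)$ misses the color $\kappa(\bar B)$. So the restriction of $\kappa$ to $\F(\sigma)$ is admissible. Put $\mathbf{b}=(1/9,\ldots,1/9)$, and for $0\leq s\leq 1$ define
$$\Psi_s(\alpha,\beta)=K(\alpha)-(1-s)K(\bar\beta)-s\,\mathbf{b}.$$
This vector lies in $W$, and it is negative on the support of $K(\bar\beta)$. Hence $\Psi$ is homotopic to $\Psi_1$ within $W\setminus\{0\}$. On $E(\sigma)$, the map $\Psi_1$ is the composition
$$E(\sigma)\longrightarrow\Cx(\sigma)\stackrel{\kappa}{\longrightarrow}\partial\Delta^8\longrightarrow W\setminus\{0\},$$
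where the first map is $(\alpha,\beta)\mapsto\alpha$ and the last one is a translation. By Lemma~\ref{lem:local}, this composition is zero on $H_7$. Since $h(\partial\sigma)\subseteq E(\sigma)$, we obtain
\begin{equation}\label{eq:zero}
(\Psi\circ h)_*[\partial\sigma]=0\quad\mbox{in } H_7(W\setminus\{0\})\cong\mathbb{F}_2.
\end{equation}

Let $\Sigma$ be the boundary of the hemisphere in Lemma~\ref{lem:sphere}\,d). It is a $7$-sphere invariant under $x\mapsto-x$. In $H_7(S^{(7)})$, its class is the sum of the classes $[\partial\sigma]$ over all $8$-dimensional cells of the hemisphere. By~\eqref{eq:zero}, the odd map $x\mapsto\Psi(h(x))/\|\Psi(h(x))\|$ from $\Sigma$ to the unit sphere of $W$ has even degree. This contradicts Borsuk's theorem, and the lower bound is proved.

\medskip
\noindent\emph{The upper bound.}
Let $n>(t+1)r$, and put $I_i=\{(i-1)r+1,\ldots,ir\}$ for $i\in[t+1]$. Say that an $n$-set $A$ \emph{fails at} $i$ if $i$ is odd and $I_i\subseteq\bar A$, or if $i$ is even and $I_i\subseteq A$. Two sets that fail at the same index satisfy $|A\cap B|=|\bar A\cap\bar B|\geq r$, so they are not adjacent.

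Suppose that $A$ fails at no index. Then we can choose one element from each of $I_1,\ldots,I_{t+1}$, alternately in $A$ and in $\bar A$. This gives $t$ cuts within the first $(t+1)r$ elements. More than $n$ elements remain. They meet both $A$ and $\bar A$, which gives one more cut. Therefore every vertex of $\SG_t(n,r)$ fails at some index, and the least such index defines a proper $(t+1)$-coloring.
\hfill$\square$\\

\noindent{\bf Balanced Allocations.}
The passage from colorings to allocations and back follows Kyropoulou, Suksompong, and Voudouris~\cite{KSV}; see also~\cite[Section~2]{AJ}. We include the short arguments.\\

\noindent{\bf Proof of Theorem~\ref{thm:fair} and Corollary~\ref{cor:poly}.}
We do not assume monotonicity, and we find either a balanced EF$c$ allocation with at most $q$ cuts or a violation of monotonicity.

If $m$ is odd, append a good $m+1$ and extend each valuation by $v(X)=v(X\cap[m])$. Deleting this good turns a solution of either kind for the new instance into a solution of the same kind for the original one. So let $m=2n$. If $n\leq c$, give the first $n$ goods to the first group. An agent who receives $A$ and rejects this allocation has $v(\varnothing)>v(A)$, which is a violation. Hence we may assume that $n\geq c+1$.

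For each vertex $A$ of $\SG_q(n,c+1)$, test the allocation that gives $A$ to the first group. If one of these allocations is accepted by all agents, we are done. Otherwise, color each vertex by an agent who rejects it. Since $q\leq 4(c+1)-3$, Theorem~\ref{thm:main} gives two adjacent vertices rejected by the same agent. Let $v$ be her valuation, and let $A$ and $B$ be the bundles that her group receives in these two allocations. Whichever group she belongs to, $A$ and $B$ are adjacent. So $T=\bar A\cap\bar B$ has at most $c$ elements. Since $\bar A\setminus T=B\setminus A$ and $\bar B\setminus T=A\setminus B$, the two rejections imply
$$v(A)<v(B\setminus A)\qquad\mbox{and}\qquad v(B)<v(A\setminus B).$$
Adding these inequalities, we see that $v(A\setminus B)>v(A)$ or $v(B\setminus A)>v(B)$. This is a violation of monotonicity, and Theorem~\ref{thm:fair} follows.

The vertices can be listed by their interval lengths, and by~\eqref{eq:size} there are $O(m^{q-1})$ of them. Each test takes $O(m^c)$ evaluations. If all tests fail, a monochromatic edge is found by examining all pairs of listed vertices, and the four values above have already been computed. This proves Corollary~\ref{cor:poly}.
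\hfill$\square$\\

\noindent{\bf Proof of Theorem~\ref{thm:optimal}.}
a) Let $I_1,\ldots,I_q$ be consecutive blocks of $c+1$ goods at the beginning of $[2n]$. Agent $i$ has the valuation $X\mapsto|X\cap I_i|$, and she belongs to the first group exactly when $i$ is odd. She accepts an allocation only if her group receives a good of $I_i$. Thus an EF$c$ allocation has at least $q-1$ cuts within the first $q(c+1)$ goods. More than $n$ goods remain, so a balanced allocation has another cut among them.

\medskip
\noindent b) If $A$ and $B$ are adjacent in $\KG(2n,n,c+1)$, then $d(A,\bar B)\leq c$. Let $A_0,A_1,\ldots,A_L=A_0$ be a cycle of odd length $L$. In the sequence $A_0,\bar A_1,A_2,\ldots,\bar A_L$, consecutive terms are at distance at most $c$. Hence $n=d(A_0,\bar A_0)\leq cL$.

Let a subgraph have $N$ vertices and chromatic number greater than $q$. If $q=2$, it contains an odd cycle, so $N\geq n/c$. If $q\geq 3$, then Theorem~\ref{thm:KST} with $k=q-1$ gives $n/c<C_{q-1}N^{1/(q-1)}$. In both cases $N\geq\gamma n^{q-1}$, where $\gamma>0$ depends only on $c$ and $q$.

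\medskip
\noindent c) Identify each allocation in the list with the bundle of the first group. By b), it suffices to show that the subgraph of $\KG(2n,n,c+1)$ induced by the list is not $q$-colorable. Suppose that it is, and assign one color class to each agent. For a given agent, let $\mathcal{I}$ be the family of bundles that her group receives in the allocations of her class. This family is independent. Define her valuation by $v(X)=0$ if $X$ is empty or is contained in a member of $\mathcal{I}$, and by $v(X)=1$ otherwise. It is monotone.

Let $A\in\mathcal{I}$, and let $T\subseteq\bar A$ with $|T|\leq c$. Since $n>c$, the set $\bar A\setminus T$ is nonempty. If it were contained in some $B\in\mathcal{I}$, then $|A\cap B|=|\bar A\cap\bar B|\leq c$, and $A$ and $B$ would be adjacent. Therefore $v(\bar A\setminus T)=1>v(A)$. So each agent rejects every allocation in her class, and the list contains no EF$c$ allocation. This contradiction completes the proof.
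\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AJ}
S.~Alipour and A.~Jafari.
Balanced fair division and generalized Kneser graphs.
arXiv:2611.04486, 2026.

\bibitem{AW}
N.~Alon and D.~B. West.
The Borsuk--Ulam theorem and bisection of necklaces.
\emph{Proc. Amer. Math. Soc.}, 98:623--628, 1986.

\bibitem{BCK}
J.~Balogh, D.~Cherkashin, and S.~Kiselev.
Coloring general Kneser graphs and hypergraphs via high-discrepancy hypergraphs.
\emph{European J. Combin.}, 79:228--236, 2019.

\bibitem{Barany}
I.~B\'ar\'any.
A short proof of Kneser's conjecture.
\emph{J. Combin. Theory Ser. A}, 25:325--326, 1978.

\bibitem{Bjorner}
A.~Bj\"orner.
Topological methods.
In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{Daneshpajouh}
H.~R. Daneshpajouh.
On the chromatic number of generalized Kneser hypergraphs.
\emph{European J. Combin.}, 81:150--155, 2019.

\bibitem{DF}
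M.~Dupr\'e la Tour and K.~Fujii.
Discrepancy and fair division for non-additive valuations.
Preprint, 2025.

\bibitem{GY}
P.~G\"olz and H.~Yaghoubizade.
Fair division among couples and small groups.
Preprint, 2025.

\bibitem{HR}
C.~R. Hobby and J.~R. Rice.
A moment problem in $L_1$ approximation.
\emph{Proc. Amer. Math. Soc.}, 16:665--670, 1965.

\bibitem{HMMS}
A.~Hollender, P.~Manurangsi, R.~Meka, and W.~Suksompong.
Discrepancy beyond additive functions with applications to fair division.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2026.

\bibitem{JA}
A.~Jafari and S.~Alipour.
On the chromatic number of generalized Kneser graphs.
\emph{Contrib. Discrete Math.}, 12(2), 2017.

\bibitem{KST}
H.~A. Kierstead, E.~Szemer\'edi, and W.~T. Trotter.
On coloring graphs with locally small chromatic number.
\emph{Combinatorica}, 4:183--185, 1984.

\bibitem{KSV}
M.~Kyropoulou, W.~Suksompong, and A.~A. Voudouris.
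Almost envy-freeness in group resource allocation.
\emph{Theoret. Comput. Sci.}, 841:110--123, 2020.

\bibitem{Lovasz}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
\emph{J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{Matousek}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{Schrijver}
A.~Schrijver.
Vertex-critical subgraphs of Kneser graphs.
\emph{Nieuw Arch. Wisk. (3)}, 26:454--461, 1978.

\bibitem{Stahl}
S.~Stahl.
$n$-tuple colorings and associated graphs.
\emph{J. Combin. Theory Ser. B}, 20:185--203, 1976.

\end{thebibliography}

\end{document}
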